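\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{The Fokas-Lenells equation: Stability of the multi-periodic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-periodic waves of the Fokas-Lenells equation, which Liu, Wang and Zhang obtained
in double Wronskian form from real discrete eigenvalues, are proved to be nonlinearly stable.
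For any number of distinct real eigenvalues these waves are regular, form a torus, and are
extremals of a sharp inequality between the mean mass and the rotation numbers of the
Kaup-Newell spectral problem.
If the derivative of a bounded solution starts at a small mean-square distance $\delta$ from the torus,
up to phase modulation, it stays at distance $O(\delta^{1/4})$ for all time.
The perturbation need not be periodic or localized.
The exponent $1/4$ is optimal, and the corresponding pointwise statement is false.
When the double Wronskian waves are periodic up to a phase, the torus is Lipschitz stable in $H^1$
for every multiple of the period.
Both stability estimates extend to the derivative nonlinear Schr\"odinger equation.
\end{abstract}

\section{Introduction}\label{sec-1}

The Fokas-Lenells (FL) equation
\begin{equation}\label{FL}
u_{xt}+u-2i|u|^2u_x=0
\end{equation}
is the potential form of the first negative flow of the Kaup-Newell (KN) hierarchy
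\cite{Fokas,LF}, and it describes short pulses in optical fibers \cite{Lenells}.
The opposite sign of the nonlinearity is obtained by complex conjugation.
Its spectral problem is shared by the derivative nonlinear Schr\"odinger (DNLS) equation \cite{KN}
\begin{equation}\label{DNLS}
q_t+iq_{xx}-2(|q|^2q)_x=0 .
\end{equation}

Liu, Wang and Zhang \cite{LWZ} solved \eqref{FL} by double Wronskians,
\begin{equation}\label{DW}
u=\frac gf,\quad
f=|\partial_x\phi,\dots,\partial_x^N\phi;\psi,\dots,\partial_x^{N-1}\psi|,\quad
g=|\phi,\dots,\partial_x^N\phi;\partial_x\psi,\dots,\partial_x^{N-1}\psi| .
\end{equation}
The new solutions in their work come from real eigenvalues. For distinct eigenvalues
$0<k_1<\dots<k_{2N}$ the entries are
\begin{equation}\label{entries}
\phi_j=c_j\,e^{\frac i2(k_j^2x+k_j^{-2}t)},\qquad \psi_j=\pm k_j\bar\phi_j,\qquad c_j\in\mathbb C\setminus\{0\}.
\end{equation}
They described the periodic wave with $N=1$ and displayed the double-periodic wave with $N=2$.
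Waves of this type are also produced by Darboux transformations of the KN problem
\cite{Imai,XHW}. Later work has extended the exact solutions to matrix equations \cite{MHY}
and elliptic backgrounds \cite{FTY}, and has analyzed the rational double Wronskians of the related
massive Thirring model \cite{ZHFP}. These constructions do not decide whether the
multi-periodic waves survive a perturbation.

The closest stability results concern the DNLS equation.
The spectral stability of its periodic standing waves was studied in \cite{CPU,HSS},
subharmonic stability criteria for its elliptic solutions were derived from the Floquet spectrum in \cite{Ell},
and the orbital stability of its algebraic soliton is treated in \cite{SWY}.
For other Hamiltonian equations, nonlinear stability of periodic waves is mostly known
under subharmonic perturbations, with constants depending on the period (e.g.\ \cite{ND,GP}).
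Recently Bukieda and de Rijk treated localized perturbations of Klein-Gordon plane waves and
Korteweg-de Vries periodic waves \cite{BR1,BR2}.
We know of no nonlinear stability theorem for the waves \eqref{DW}--\eqref{entries}, even for $N=1$.

In this paper we prove such theorems for every $N$.
We allow any number $n$ of eigenvalues $0<k_1<\dots<k_n$, the case $n=2N$ being \eqref{DW}.
The main results are the following.
\begin{itemize}
\item The waves are extremals of a sharp inequality valid for arbitrary potentials (Theorem \ref{T-var}).
\item They are stable against arbitrary bounded perturbations, in a modulated mean-square distance
for $u_x$, with H\"older exponent $1/4$ (Theorem \ref{T-mean}).
The eigenvalues may be incommensurate, and the constant depends on nothing but the eigenvalues.
\item The exponent $1/4$ is optimal for every choice of eigenvalues (Theorem \ref{T-sharp}).
\item If $n$ is even and the differences $k_j^2-k_1^2$ are commensurate, the waves are Lipschitz
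orbitally stable in $H^1$ under all subharmonic perturbations (Theorem \ref{T-per}).
\end{itemize}

The key step is to remove the real eigenvalues from a \emph{perturbed} solution.
The mass of what remains equals the original mass plus a total derivative,
which gives a sum-of-squares identity in the spirit of Bogomolny \cite{Bog}.
Proving stability by undressing is an idea used for solitons in \cite{MP,YFL}.
Rotation numbers of almost periodic potentials go back to Johnson and Moser \cite{JM},
and distances with a space-dependent phase are taken from modulational stability theory \cite{Rod}.

The paper is arranged as follows. Sec.~\ref{sec-2} recalls the Lax pair and the elementary Darboux
transformation. Sec.~\ref{sec-3} describes the waves and the inverse transformation.
Stability on the line is proved in Sec.~\ref{sec-4} and subharmonic stability in Sec.~\ref{sec-5}.
Sec.~\ref{sec-6} contains concluding remarks, and the appendix proves the optimality of the exponent.

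\section{Preliminary}\label{sec-2}

\subsection{Lax pair and angles}

Put $q=u_x$, and let $\sigma_1,\sigma_3$ be the Pauli matrices.
Eq.~\eqref{FL} is the compatibility condition of $\Psi_x=X(q)\Psi$ and $\Psi_t=Y(u)\Psi$, where
\begin{equation}\label{Lax}
X(q)=\begin{pmatrix}\frac i2\lambda^2&\lambda q\\ \lambda\bar q&-\frac i2\lambda^2\end{pmatrix},\qquad
Y(u)=i\Bigl(\frac1{2\lambda^2}+|u|^2\Bigr)\sigma_3+\frac1\lambda\begin{pmatrix}0&-iu\\ i\bar u&0\end{pmatrix}.
\end{equation}
A \emph{solution} on a time interval $J$ means a function $u\in C(J;H^1_{\rm loc}(\R))$ that satisfies
\eqref{FL} in distributions. Then $q\in C^1(J;L^2_{\rm loc})$ and
\begin{equation}\label{mass}
(|q|^2)_t=-(|u|^2)_x .
\end{equation}
The transfer matrix $T(x,t)$, defined by $T_x=XT$ and $T(0,t)=I$, satisfies
\begin{equation}\label{Tt}
T_t=Y(x,t)T-TY(0,t),
\end{equation}
because both sides solve the same linear equation in $x$ and vanish at $x=0$.
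Thus the Lax pair is solvable at this regularity.

For $\lambda=k>0$ the Lax pair has solutions $\Psi=\rho\,\be(\theta)$, where $\rho>0$ and
$\be(\theta)=(e^{i\theta/2},e^{-i\theta/2})^T$. They are governed by
\begin{align}
&\theta_x=k^2+2k\im(qe^{-i\theta}),\qquad (\ln\rho)_x=k\re(qe^{-i\theta}),\label{ang-x}\\
&\theta_t=k^{-2}+2|u|^2-2k^{-1}\re(ue^{-i\theta}).\label{ang-t}
\end{align}
For $q\in L^2_{\rm loc}$, a solution of the first equation in \eqref{ang-x} is called a \emph{$k$-angle} of $q$.
It exists on $\R$ for every initial value. Two $k$-angles cannot cross modulo $2\pi$,
so their difference is bounded. With $[\theta]_R=\theta(R)-\theta(-R)$, the \emph{rotation number} is
\[
\omega(k;q)=\lim_{R\to\infty}\frac{[\theta]_R}{2R},
\]
whenever this limit exists.

\subsection{The elementary Darboux transformation}

We need the following form of the known one-step transformation (cf.\ \cite{Imai,XHW}).

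\begin{lemma}\label{L-elem}
Let $\beta$ be a $k$-angle of $w\in L^2_{\rm loc}$, and put
\[
E(\lambda;k,\beta)=\begin{pmatrix}-\lambda e^{-i\beta}/k&1\\1&-\lambda e^{i\beta}/k\end{pmatrix},\qquad
q=e^{-2i\beta}w+ike^{-i\beta}.
\]
Then
\begin{equation}\label{elem}
E_x+EX(w)=X(q)E,\qquad q=\bar w-k^{-1}(e^{-i\beta})_x,\qquad |q|^2=|w|^2+\beta_x .
\end{equation}
Suppose further that $w=v_x$ for a smooth solution $v$ of \eqref{FL}, and that $\beta$ satisfies
\eqref{ang-t} for $v$. Then $u=\bar v-k^{-1}e^{-i\beta}$ satisfies $E_t+EY(v)=-Y(u)E$,
and $u(x,-t)$ solves \eqref{FL}.
\end{lemma}

\begin{proof}
The last two identities in \eqref{elem} follow by inserting $\beta_x=k^2+2k\im(we^{-i\beta})$.
The $(1,1)$ entry of the first identity is the second one, and its $(1,2)$ entry is the definition of $q$.
The second row follows by conjugation.

For the time part, note that $k(|v|^2-|u|^2)=2\re(ve^{-i\beta})-k^{-1}$. This is the $(1,2)$ entry of the
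asserted relation, and it turns \eqref{ang-t} into $\beta_t=|v|^2+|u|^2$. The latter equation and
the definition of $u$ give the $(1,1)$ entry. The transformed pair $(X(u_x),-Y(u))$ is therefore compatible.
\end{proof}

For $l>k$, the matrix $E(l;k,\beta)$ sends $\be(\theta)$ to a nonzero real multiple of $\be(\hat\theta)$, where
\begin{equation}\label{Mob}
\hat\theta=\theta-2\beta+2\arg\Bigl(1-\frac kl\,e^{i(\beta-\theta)}\Bigr)
\end{equation}
and the principal argument is used. For fixed $\beta$ this is a diffeomorphism of the circle.
It maps $l$-angles of $w$ to $l$-angles of $q$.

\section{Solutions related to real eigenvalues}\label{sec-3}

Fix $0<k_1<\dots<k_n$ and put $z_j=k_j^2$, $z=(z_1,\dots,z_n)$, $z^{-1}=(z_1^{-1},\dots,z_n^{-1})$ and
$\one=(1,\dots,1)$. Unless stated otherwise, constants $c,C>0$ depend only on $z$.
A function on $\R^n$ is called periodic if it has period $2\pi$ in each variable.
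An \emph{angle vector} of $w$ is a vector $\theta=(\theta_1,\dots,\theta_n)$ in which each $\theta_j$ is a $k_j$-angle of $w$.

\subsection{Darboux matrix and double Wronskians}

Given $\theta\in\R^n$, put $\beta_1=\theta_1$ and transform $\theta_2,\dots,\theta_n$ by \eqref{Mob} with
$(k,\beta)=(k_1,\beta_1)$ and $l=k_2,\dots,k_n$. Call the new second angle $\beta_2$, use it to transform
the remaining angles, and continue. The map $\theta\mapsto\beta$ is a triangular diffeomorphism of
$(\R/2\pi\Z)^n$. Define
\[
D(\lambda;\theta)=E(\lambda;k_n,\beta_n)\cdots E(\lambda;k_1,\beta_1),\qquad S(\theta)=\beta_1+\dots+\beta_n .
\]
Define also the smooth periodic functions $U=U_n$ and $Q=Q_n$ by $U_0=Q_0=0$ and
\begin{equation}\label{UQ}
U_j=\bar U_{j-1}-k_j^{-1}e^{-i\beta_j},\qquad Q_j=e^{-2i\beta_j}Q_{j-1}+ik_je^{-i\beta_j}.
\end{equation}
By \eqref{Mob}, $\beta_j-\theta_j+2(\beta_1+\dots+\beta_{j-1})$ is periodic. Induction gives
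\begin{equation}\label{S-lin}
S(\theta)=\sum_{j=1}^n(-1)^{n-j}\theta_j+\text{a periodic function}.
\end{equation}
If $\theta(x)$ is an angle vector of $w$, then $n$ applications of Lemma \ref{L-elem} give
\begin{equation}\label{dress}
q=e^{-2iS(\theta)}w+Q(\theta),\qquad D_x+DX(w)=X(q)D,\qquad |q|^2=|w|^2+S(\theta)_x .
\end{equation}
For $w=0$ we have $\theta=\theta^0+zx$, and hence
\begin{equation}\label{zgrad}
z\cdot\nabla U=Q,\qquad z\cdot\nabla S=|Q|^2 .
\end{equation}

For a polynomial $a$, write $a^\sharp(\lambda)=\overline{a(\bar\lambda)}$. The product formula shows that
\begin{equation}\label{D-form}
D=\begin{pmatrix}a&b\\ b^\sharp&a^\sharp\end{pmatrix},\qquad D(0)=\sigma_1^n,\qquad D(k_j)\be(\theta_j)=0\quad(1\le j\le n).
\end{equation}
Here $a$ and $b$ have degree at most $n$, $a$ has the parity of $n$, and $b$ has the opposite parity. Moreover,
\[
\det D=P(\lambda^2),\qquad P(s)=\prod_j(s/z_j-1),
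\]
and the leading coefficient of $a$ is $(-1)^ne^{-iS}/\prod_jk_j$.

\begin{lemma}\label{L-uniq}
The conditions \eqref{D-form}, with the stated degrees and parities, determine $D$ uniquely.
\end{lemma}

\begin{proof}
Let $a,b$ be the entries of the difference of two such matrices.
They vanish at $0$, and $|a(k_j)|=|b(k_j)|$.
The even polynomial $aa^\sharp-bb^\sharp$ has degree at most $2n$ and vanishes at $0,\pm k_1,\dots,\pm k_n$,
so it is zero. On the imaginary axis it equals $(-1)^n(|a|^2+|b|^2)$. Hence $a=b=0$.
\end{proof}

For even $n$ and real $\alpha$, uniqueness gives
\begin{equation}\label{gauge}
D(\lambda;\theta+\alpha\one)=e^{i\alpha\sigma_3/2}D(\lambda;\theta)e^{-i\alpha\sigma_3/2}.
\end{equation}
In this case the first-order term of the product defining $D$ gives $b'(0)=U$.
Thus the shift by $\alpha\one$ multiplies $U$ and $Q$ by $e^{i\alpha}$ and leaves $S$ unchanged.

\begin{theorem}\label{T-waves}
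For every $\theta^0\in\R^n$, the function
\begin{equation}\label{wave}
u(x,t)=U\bigl(\theta^0+zx+(-1)^nz^{-1}t\bigr)
\end{equation}
is a smooth quasi-periodic solution of \eqref{FL}. The mean of $|u_x|^2$ is $\sum_j(-1)^{n-j}z_j$,
and $\max|U|=\sum_jk_j^{-1}$.
For $n=2N$ these are exactly the solutions \eqref{DW}--\eqref{entries}, and $f$ has no real zeros.
\end{theorem}

\begin{proof}
Apply Lemma \ref{L-elem} $n$ times to the zero solution, whose angles are $\theta^0+zx+z^{-1}t$.
Each step reverses time, which gives \eqref{wave}.
The mean follows from \eqref{S-lin} and \eqref{zgrad}.
The maximum follows from \eqref{UQ}, since the $\beta_j$ can be chosen freely.

Let $n=2N$. Rescaling the rows of \eqref{DW} and shifting $\theta^0$, we may assume
$\phi_j=e^{i\theta_j/2}$ and $\psi_j=k_j\bar\phi_j$. Write
$a=1+\sum_{s=1}^Na_s\lambda^{2s}$ and $b=\sum_{s=0}^{N-1}b_s\lambda^{2s+1}$. Then \eqref{D-form} reads
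\[
\sum_{s=1}^Na_sz_j^s\phi_j+\sum_{s=0}^{N-1}b_sz_j^s\psi_j=-\phi_j,\qquad j=1,\dots,2N .
\]
The determinant of this system is a nonzero constant multiple of $f$. It does not vanish, by Lemma \ref{L-uniq}.
Cramer's rule gives $U=b_0=(-1)^{N+1}g/f$, and the sign is absorbed by \eqref{gauge}.
\end{proof}

We denote by $\cT=\{U(\theta^0+zx):\theta^0\in\R^n\}$ the torus of wave profiles.
For $n=1$ it consists of plane waves. For $n=2$ it is the orbit of the periodic wave of \cite{LWZ} under
translations and phase rotations. Amplitude formulas of the above kind are known for finite-gap DNLS
solutions \cite{Wright}.

\subsection{The inverse transformation}

The matrix $D(k_j;\theta)$ has rank one, since exactly one of its factors is singular. Therefore
\[
m_j(\theta):=|a(k_j;\theta)|^2=|b(k_j;\theta)|^2>0 .
\]
Its image is spanned by $\be(H_j(\theta))$, where $e^{iH_j}=a(k_j)/\overline{b(k_j)}$.
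We choose a smooth lift $H=(H_1,\dots,H_n):\R^n\to\R^n$. Its derivatives are periodic.

\begin{lemma}\label{L-inv}
\begin{enumerate}
\item[(i)] $H(H(\theta))\equiv\theta \pmod{2\pi}$, $m_j\circ H=m_j$, and $S\circ H+S$ is constant.
\item[(ii)] $\partial S/\partial\theta_j=m_j/(z_jP'(z_j))$.
\item[(iii)] $z\cdot\nabla H_j=z_j+2k_j\im(Qe^{-iH_j})$ and $z\cdot\nabla\ln m_j=2k_j\re(Qe^{-iH_j})$.
\item[(iv)] Let $\eta$ be any angle vector of any $q\in L^2_{\rm loc}$. Put $w=e^{-2iS(\eta)}q+Q(\eta)$ and
$\theta=H(\eta)$. Then
\begin{equation}\label{key}
|q-Q(\theta)|=|w|,\qquad |\partial_x\theta_j-z_j|\le2k_j|w|,\qquad |w|^2=|q|^2+S(\eta)_x .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix $(-1)^n\adj D(\lambda;\theta)$ satisfies \eqref{D-form} with $H(\theta)$ in place of $\theta$.
By Lemma \ref{L-uniq} it equals $D(\lambda;H(\theta))$.
Comparing images, $(1,1)$ entries and leading coefficients gives the three statements.

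(ii) Let $\partial=\partial/\partial\theta_j$. The $(1,1)$ entry of $(\partial D)D^{-1}$ is
$(a^\sharp\partial a-b^\sharp\partial b)/P$. As a rational function of $s=\lambda^2$ it vanishes at $s=0$ and
tends to $-i\partial S$ at infinity. Since $a(k_l)/b(k_l)=-e^{-i\theta_l}$, its numerator equals
$-im_j\delta_{jl}$ at $s=z_l$. The function is therefore $-im_js/(z_jP'(z_j)(s-z_j))$. Now let $s\to\infty$.

(iii) and (iv). Let $\theta$ be an angle vector of $w$, and let $q$ be given by \eqref{dress}.
The matrix $D(k_j)$ maps solutions to solutions and preserves the form $(\psi,\bar\psi)^T$.
Applying it to a solution of this form outside its kernel shows that $H_j(\theta)$ is a $k_j$-angle of $q$.

For $w=0$, the potential $Q(\theta^0+zx)$ has the solution
\begin{equation}\label{bdd}
D(k_j;\theta^0+zx)\,(e^{iz_jx/2},0)^T ,
\end{equation}
which has direction $\be(H_j)$ and length $\sqrt{2m_j}$. Thus (iii) follows from \eqref{ang-x}.

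In (iv), $w$ is the transform \eqref{dress} of $q$ by $\eta$. This gives the last identity in \eqref{key},
and shows that $\theta=H(\eta)$ is an angle vector of $w$, which gives the inequality.
Let $\hat q$ be the transform of $w$ by $\theta$. The scalar matrix $D(\theta)D(\eta)=(-1)^nP(\lambda^2)I$
intertwines $X(q)$ and $X(\hat q)$, so $\hat q=q$. The first identity now follows from \eqref{dress}.
\end{proof}

\section{Stability on the line}\label{sec-4}

For $h\ge0$ write $\langle h\rangle=\limsup_{R\to\infty}\frac1{2R}\int_{-R}^Rh\,dx$.
The modulated mean-square distance of $q\in L^2_{\rm loc}$ from the waves is defined by
\begin{equation}\label{dist}
d(q)^2=\inf_{\theta\in H^1_{\rm loc}(\R;\R^n)}\bigl\langle|q-Q(\theta)|^2+|\theta_x-z|^2\bigr\rangle .
\end{equation}
The phases may thus drift slowly in $x$, at the cost of the second term.
In particular, $d(u_x)^2\le\langle|u_x-\tilde u_x|^2\rangle$ for every $\tilde u\in\cT$.

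\subsection{A sharp inequality}

For an angle vector $\eta$ of $q$, introduce
\begin{equation}\label{F}
F(q)=\limsup_{R\to\infty}\frac1{2R}\Bigl(\int_{-R}^R|q|^2dx+\sum_{j=1}^n(-1)^{n-j}[\eta_j]_R\Bigr).
\end{equation}
This does not depend on the choice of $\eta$.
By \eqref{S-lin} and \eqref{key}, $F(q)=\langle|w|^2\rangle$.

\begin{theorem}\label{T-var}
For every $q\in L^2_{\rm loc}(\R)$,
\begin{equation}\label{two-sided}
c\,d(q)^2\le F(q)\le C\bigl(d(q)^{1/2}+d(q)^2\bigr).
\end{equation}
In particular, if the rotation numbers exist, then
\begin{equation}\label{Bog}
\langle|q|^2\rangle\ge-\sum_{j=1}^n(-1)^{n-j}\omega(k_j;q),
\end{equation}
with equality if and only if $d(q)=0$.
\end{theorem}

\begin{proof}
By \eqref{key}, the path $\theta=H(\eta)$ gives $d(q)^2\le(1+4\sum_jz_j)F(q)$.

For the upper bound, take any path $\theta$ for which the mean in \eqref{dist} is finite, and call this mean $\delta^2$. Put
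\[
h=|q-Q(\theta)|+|\theta_x-z|,\qquad e_j=\eta_j-H_j(\theta).
\]
Then $\langle h^2\rangle\le2\delta^2$ and $\langle h\rangle\le\sqrt2\,\delta$.
We first estimate how fast $e_j$ can wind. By \eqref{ang-x} and Lemma \ref{L-inv}(iii),
\begin{equation}\label{e-eq}
\partial_xe_j=2k_j\im\bigl(Qe^{-iH_j}(e^{-ie_j}-1)\bigr)+O(h),
\end{equation}
where $Q$ and $H_j$ are evaluated at $\theta(x)$.

Call $[x_0,x_1]$ a \emph{crossing} if $e_j$ passes on it from one multiple of $2\pi$ to an adjacent one and stays between them.
On a crossing put $y=m_j(\theta)(e_j-e_j(x_0))$.
The term of \eqref{e-eq} that is linear in $e_j-e_j(x_0)$ has coefficient $-2k_j\re(Qe^{-iH_j})$.
By Lemma \ref{L-inv}(iii), it is cancelled by the derivative of $m_j(\theta)$ up to $O(h)$. Hence
\[
|y_x|\le C_1(y^2+h),\qquad y(x_0)=0,\qquad |y(x_1)|\ge2\pi\min m_j .
\]
Let $\nu=\int_{x_0}^{x_1}h\,dx$. This is positive, since otherwise $y\equiv0$.
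Suppose that $4C_1^2\nu(x_1-x_0)<1$. As long as $|y|\le2C_1\nu$, we have
\[
|y|\le C_1\nu+4C_1^3\nu^2(x_1-x_0)<2C_1\nu .
\]
So this bound persists up to $x_1$, and $\nu\ge\pi\min m_j/C_1$.
Whether or not the supposition holds, we obtain the Lyapunov-type inequality
\begin{equation}\label{Lyap}
\nu+\sqrt{(x_1-x_0)\nu}\ge c .
\end{equation}
If $|[e_j]_R|\ge2\pi(p+1)$ for an integer $p$, then $[-R,R]$ contains $p$ crossings with disjoint interiors.
Summing \eqref{Lyap} and using the Cauchy-Schwarz inequality gives
\begin{equation}\label{wind}
|[e_j]_R|\le C\Bigl(1+\int_{-R}^Rh\,dx+\Bigl(2R\int_{-R}^Rh\,dx\Bigr)^{1/2}\Bigr).
\end{equation}

Next, \eqref{S-lin}, Lemma \ref{L-inv}(i) and \eqref{zgrad} give
\[
\sum_j(-1)^{n-j}[H_j(\theta)]_R=-[S(\theta)]_R+O(1)=-\int_{-R}^R\bigl(|Q(\theta)|^2+O(h)\bigr)dx+O(1).
\]
Since $|q|^2-|Q(\theta)|^2\le Ch+h^2$, the expression in parentheses in \eqref{F} is at most
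\[
C\int_{-R}^R(h+h^2)\,dx+\sum_j|[e_j]_R|+C .
\]
By \eqref{wind}, $F(q)\le C(\delta^{1/2}+\delta+\delta^2)$.
Taking the infimum over $\theta$ proves \eqref{two-sided}, and \eqref{Bog} follows.
\end{proof}

For $n=2N$, the inequality \eqref{Bog} says that the mean mass bounds the total decrease of the rotation number
over the intervals $[k_1,k_2],\dots,[k_{2N-1},k_{2N}]$.
The double Wronskian waves attain this bound.

\subsection{Stability and the optimal exponent}

Let $u$ be a solution on $J\ni0$ which is bounded on $\R\times J'$ for each compact $J'\subset J$.
Choose the angles $\eta_j(x,t)$ to satisfy both \eqref{ang-x} and \eqref{ang-t}.
By \eqref{mass} and \eqref{ang-t}, the time derivative of the expression in parentheses in \eqref{F}
is bounded on $J'$, uniformly in $R$. Consequently $F(u_x(\cdot,t))$ is independent of $t$.

The same holds for a classical solution of \eqref{DNLS} with $q$ and $q_x$ bounded on each $\R\times J'$.
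Indeed, the mass flux $2\im(\bar qq_x)+3|q|^4$ is bounded, and the time part of the Lax pair is
\[
\lambda^2X(q)+i\lambda^2|q|^2\sigma_3+\lambda\begin{pmatrix}0&p\\ \bar p&0\end{pmatrix},\qquad p=-iq_x+2|q|^2q .
\]
At $\lambda=k_j$ this matrix is bounded and preserves the form $(\psi,\bar\psi)^T$, so $\partial_t\eta_j$ is bounded.

Combining the conservation of $F$ with Theorem \ref{T-var}, we obtain our main result.

\begin{theorem}\label{T-mean}
Let $q=u_x$ for a solution $u$ of the FL equation as above, or let $q$ be a solution of the DNLS equation as above.
If $\delta=d(q(\cdot,0))$, then
\begin{equation}\label{main}
d(q(\cdot,t))\le C\bigl(\delta^{1/4}+\delta\bigr)\qquad\text{for all }t\in J .
\end{equation}
The constant depends only on $k_1,\dots,k_n$.
\end{theorem}

The bound on the solution does not enter the constant. For periodic perturbations, neither does the period.
The next theorem shows that \eqref{main} cannot be improved, either in the exponent or to a pointwise estimate.

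\begin{theorem}\label{T-sharp}
Fix any $n\ge1$ and $0<k_1<\dots<k_n$. For every small $\varepsilon>0$ there are a smooth bounded solution
$u^\varepsilon$ of \eqref{FL} on $\R^2$, a time $t_\varepsilon<0$ and a path $\theta(x)$ such that
\begin{equation}\label{sharp-1}
\sup_x\bigl(|u^\varepsilon(x,t_\varepsilon)-U(\theta)|+|u^\varepsilon_x(x,t_\varepsilon)-Q(\theta)|+|\theta_x-z|\bigr)\le C\varepsilon^2,
\end{equation}
whereas
\begin{equation}\label{sharp-2}
d(u_x^\varepsilon(\cdot,0))\ge c\,\varepsilon^{1/2},\qquad
\lim_{\varepsilon\to0}|u^\varepsilon(0,0)|=\max|U|+\frac2{k_1}.
\end{equation}
\end{theorem}

The proof is in Appendix \ref{app}.

\section{Stability under subharmonic perturbations}\label{sec-5}

In this section $n=2N$, and $L>0$ and $\alpha\in\R$ satisfy
\begin{equation}\label{comm}
e^{iz_jL}=e^{i\alpha},\qquad j=1,\dots,n .
\end{equation}
Such a pair exists exactly when the differences $z_j-z_1$ are commensurate, and hence always for $N=1$.
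If $(L,\alpha)$ satisfies \eqref{comm}, so does every positive integer multiple of it.
Constants may now depend on $L$ and $\alpha$.

Let $H^1_\alpha$ be the space of $u\in H^1_{\rm loc}$ with $u(x+L)=e^{i\alpha}u(x)$, with the norm of $H^1(0,L)$.
By \eqref{gauge}, $\cT\subset H^1_\alpha$. We write $\|\cdot\|$ for the norm of $L^2(0,L)$.

\subsection{A Lyapunov functional}

Let $T(q,\lambda)$ be the transfer matrix over $[0,L]$, and put
\[
M_j(q)=e^{-i(z_jL-\alpha)/2}\,e^{-i\alpha\sigma_3/2}\,T(q,k_j),\qquad I_j(q)=\tr M_j(q)-2 .
\]
The scalar factor is $\pm1$, and $I_j$ is real. Write $|I|^2=\sum_jI_j^2$.
For a solution in $C(J;H^1_\alpha)$, \eqref{Tt} gives $\partial_tM_j=[Y(0,t),M_j]$.
Therefore the $I_j$ are conserved, and by \eqref{mass} so is
\[
\Lambda(q)=\|q\|^2-L\sum_{j=1}^n(-1)^jz_j-\sum_{j=1}^n\frac{I_j(q)}{Lz_j}.
\]

\begin{proposition}\label{P-Lyap}
Let $r(q)=\min_\theta\|q-Q(\theta+zx)\|$. There are $r_0,K>0$ such that
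\begin{equation}\label{coerc}
c\,r(q)^2\le\Lambda(q)+K|I(q)|^2\le C\,r(q)^2\qquad\text{whenever }r(q)\le r_0 .
\end{equation}
\end{proposition}

\begin{proof}
First let $q=Q(\theta+zx)$. By \eqref{dress} and \eqref{gauge},
\[
e^{-i\alpha\sigma_3/2}T=D\,e^{i(\lambda^2L-\alpha)\sigma_3/2}D^{-1}
=\cos\frac{\lambda^2L-\alpha}2\,I+i\sin\frac{\lambda^2L-\alpha}2\;\frac{D\sigma_3\adj D}{P(\lambda^2)},
\]
where $D=D(\lambda;\theta)$. Letting $\lambda\to k_j$ and using $a(k_j)b(k_j)=m_je^{iH_j}$, we find
\begin{equation}\label{Jordan}
M_j=I+i\mu_j\begin{pmatrix}1&-e^{iH_j}\\ e^{-iH_j}&-1\end{pmatrix},\qquad
\mu_j=\frac{Lm_j(\theta)}{P'(z_j)}=Lz_j\,(\partial_jS)(H(\theta)).
\end{equation}
The last equality comes from Lemma \ref{L-inv}(i) and (ii). Note that $|\mu_j|\ge c$.

Now let $r=r(q)$ be small, with minimizer $\theta$. Then $M_j(q)$ differs from \eqref{Jordan} by $O(r)$, so $I_j=O(r)$.
Let $(p,s)$ be the first row of $M_j(q)$. It satisfies $|p|^2-|s|^2=1$.
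We can choose $\eta_j(0)=H_j(\theta)+O(r)$ so that $se^{-i\eta_j(0)}$ is purely imaginary.
Let $\eta$ be the angle vector of $q$ with these initial values. By Gronwall's inequality,
\begin{equation}\label{eta-close}
\eta(x)=H(\theta+zx)+O(r),\qquad 0\le x\le L .
\end{equation}
Put $\tau=H(\theta+zL)-H(\theta)$, which lies in $\alpha\one+2\pi\Z^n$ by \eqref{gauge}, and put
\[
\xi=\eta(L)-\eta(0)-\tau=O(r).
\]

Let $p_\pm=p\pm se^{-i\eta_j(0)}$. Applying $M_j$ to $\be(\eta_j(0))$ shows that $\xi_j=2\arg p_+$. We also have
\[
\re p_\pm=1+\tfrac12I_j,\qquad \re(p_+\bar p_-)=1,\qquad \im p_-=2\mu_j+O(r).
\]
It follows that $\im p_+=-(I_j+I_j^2/4)/\im p_-$, and so
\begin{equation}\label{xi}
\xi_j=-I_j/\mu_j+O(r|I_j|).
\end{equation}

By \eqref{S-lin} and \eqref{gauge}, the difference $S(\vartheta+\tau)-S(\vartheta)$ does not depend on $\vartheta$.
Evaluating it at $\vartheta=H(\theta)$ gives
\[
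S(\vartheta+\tau)-S(\vartheta)=S(\theta)-S(\theta+zL)=-L\sum_j(-1)^jz_j .
\]
Let $w$ be as in Lemma \ref{L-inv}(iv). Integrating the last identity of \eqref{key} and using
\eqref{Jordan} and \eqref{xi}, we obtain
\begin{equation}\label{w-Lambda}
\|w\|^2=\|q\|^2-L\sum_j(-1)^jz_j+S(\eta(0)+\xi)-S(\eta(0))=\Lambda(q)+O(r|I|).
\end{equation}

It remains to compare $\|w\|$ with $r$.
By \eqref{eta-close}, $H(\eta(x))\equiv\theta+zx+O(r)$ modulo $2\pi$, so \eqref{key} gives $\|w\|\le Cr$.
Conversely, \eqref{key} gives $H(\eta(x))=H(\eta(0))+zx+O(\|w\|)$, and hence $r\le C\|w\|$.
Now \eqref{coerc} follows from \eqref{w-Lambda}, the bound $|I|\le Cr$ and Young's inequality.
\end{proof}

\subsection{Global solutions and orbital stability}

Suppose first that $e^{i\alpha}\ne1$. Then $\partial_x:H^1_\alpha\to L^2(0,L)$ is an isomorphism, and
\begin{equation}\label{ODE}
q_t=-u+2i|u|^2q
\end{equation}
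is an ordinary differential equation in $L^2(0,L)$ with a polynomial vector field.
Since $\|q\|$ is conserved, all its solutions are global.
This argument does not use \eqref{comm}, so it supplies global solutions of arbitrary period for Theorem \ref{T-mean}.

If $e^{i\alpha}=1$, every solution must satisfy
\begin{equation}\label{constraint}
\int_0^L(u-2i|u|^2u_x)\,dx=0 .
\end{equation}
Write $u=u_*+v$, where $u_*$ is constant and $v$ has mean zero. Then \eqref{constraint} becomes
\begin{equation}\label{mean-eq}
u_*\Bigl(L+2\im\int_0^L\bar uu_x\,dx\Bigr)=2i\int_0^L|v|^2v_x\,dx ,
\end{equation}
and the coefficient of $u_*$ depends only on $q=v_x$.

This coefficient equals $L$ on $\cT$. Indeed, for one step $U_j=\bar U_{j-1}-k_j^{-1}e^{-i\beta_j}$ along
$\theta^0+zx$, the angle equation for $\beta_j$ gives
\[
\im(\bar U_j\partial_xU_j)+\im(\bar U_{j-1}\partial_xU_{j-1})=-1-k_j^{-1}\partial_x\im(U_{j-1}e^{-i\beta_j}).
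\]
The mean of $\im(\bar U_j\partial_xU_j)$ thus alternates between $0$ and $-1$, and it is $0$ for even $j$.

Consequently, for small $r(q)$, Eq.~\eqref{mean-eq} determines $u_*$ as a bounded Lipschitz function of $q$.
Eq.~\eqref{ODE} is then an ordinary differential equation in the mean-zero subspace of $L^2(0,L)$,
with a vector field that is bounded and Lipschitz near the torus.

In both cases $\dist_{H^1}(u,\cT)$ is comparable to $r(u_x)$ near $\cT$, provided that
\eqref{constraint} holds when $e^{i\alpha}=1$.
The functional in \eqref{coerc} is conserved. By continuity, a solution with sufficiently small initial
distance never reaches $r=r_0$, and so it continues for all time. We have proved the following.

\begin{theorem}\label{T-per}
Let $n=2N$ and assume \eqref{comm}. There are $\delta_0,C>0$ with the following property.
Let $u_0\in H^1_\alpha$ satisfy $\dist_{H^1}(u_0,\cT)\le\delta_0$, and also \eqref{constraint} if $e^{i\alpha}=1$.
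Then \eqref{FL} has a unique solution $u\in C(\R;H^1_\alpha)$ with $u(\cdot,0)=u_0$, and
\[
\sup_{t\in\R}\dist_{H^1}(u(\cdot,t),\cT)\le C\dist_{H^1}(u_0,\cT).
\]
\end{theorem}

The quantities $\|q\|$ and $I_j$ are also conserved by classical solutions of \eqref{DNLS} with
$q(x+L,t)=e^{i\alpha}q(x,t)$. If $r(q(\cdot,0))$ is small, Proposition \ref{P-Lyap} therefore gives
$r(q(\cdot,t))\le Cr(q(\cdot,0))$ throughout their interval of existence.

\section{Concluding remarks}\label{sec-6}

We have shown that the multi-periodic waves of \cite{LWZ} are nonlinearly stable for any number of phases.
All the stability estimates rest on the identity $|w|^2=|q|^2+S(\eta)_x$.
On a fixed period it yields a Lipschitz estimate.
On the line, a perturbation of size $\delta$ can generate peaks of order one at a spacing of order $\delta^{-1/2}$,
as Appendix \ref{app} shows. This accounts for the exponent $1/4$, and Theorem \ref{T-mean} says that nothing worse
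happens in the mean.

Theorem \ref{T-mean} is an estimate for solutions that exist, and we have not solved the Cauchy problem for
general bounded data. For the FL equation it controls the KN potential $u_x$, whereas Theorem \ref{T-per}
controls $u$ as well. The waves of \cite{LWZ} that involve Jordan blocks, and those of the nonlocal FL equation,
are not covered here.

\appendix
\section{Proof of Theorem \ref{T-sharp}}\label{app}

The scaling $u\mapsto\sqrt\nu\,u(x/\nu,\nu t)$, $\nu>0$, preserves \eqref{FL}, so we may assume $k_1=1$.
We build a breather on a plane wave close to the wave with $n=1$, and then add the other eigenvalues.

\medskip\noindent\textbf{The breather.}
Put $\gamma=\sqrt{1-2\varepsilon^2}$, $a_0=\sqrt{(1+\gamma)/2}=1+O(\varepsilon^2)$ and $\Phi=-x+\gamma t$.
Then $v_0=a_0e^{i\Phi}$ solves \eqref{FL}. Its Lax pair has the solutions
\[
\Psi=e^{i\Phi\sigma_3/2}\chi,\qquad \chi=e^{(x+t/\lambda^2)X_0}\chi(0,0),\qquad
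X_0=\begin{pmatrix}\frac i2(\lambda^2+1)&-ia_0\lambda\\ ia_0\lambda&-\frac i2(\lambda^2+1)\end{pmatrix},
\]
and $4\det X_0=(\lambda^2+1)^2-4a_0^2\lambda^2=(\lambda^2-\gamma)^2+2\varepsilon^2$. Take
\[
\lambda=\kappa=\sqrt{\gamma+i\varepsilon}=1+\tfrac i2\varepsilon+O(\varepsilon^2),\qquad \chi(0,0)=(1,-1)^T .
\]
The eigenvalues of $X_0$ are then $\pm i\varepsilon/2$, so $\chi(x+\ell,t)=-\chi(x,t)$ with $\ell=2\pi/\varepsilon$.

We apply the usual Darboux transformation with a complex eigenvalue (cf.\ \cite{HXP}). Its matrix is
\[
G(\lambda)=\begin{pmatrix}1+A\lambda^2&\lambda B\\ \lambda\bar B&1+\bar A\lambda^2\end{pmatrix},\qquad G(\kappa)\Psi=0 .
\]
Solving these two conditions gives
\begin{equation}\label{B}
B=\frac{-2i\varepsilon\,\Psi_1\bar\Psi_2}{|\kappa|^2\,\Gamma},\qquad \Gamma=\kappa|\chi_1|^2-\bar\kappa|\chi_2|^2 .
\end{equation}
Since $\im\Gamma=|\chi|^2\im\kappa>0$, the function $B$ is smooth and bounded.
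The matrices $(G_x+GX)G^{-1}$ and $(G_t+GY)G^{-1}$ have no poles at the four simple zeros
$\pm\kappa,\pm\bar\kappa$ of $\det G$. Their expansions at $\lambda=0$ and $\lambda=\infty$ identify them with
$X(v_x)$ and $Y(v)$, where $v=v_0+B$. Thus $v$ solves \eqref{FL}.
From \eqref{B}, $v(0,0)\to3$ as $\varepsilon\to0$.

Now apply Lemma \ref{L-elem} to $v$ successively with $k_2,\dots,k_n$.
At each step choose $\beta_j(0,0)$ so that the modulus at the origin increases by $k_j^{-1}$.
The resulting solution $u^\varepsilon$ is smooth and bounded, and it satisfies the second statement in \eqref{sharp-2}.
The time reversals in Lemma \ref{L-elem} are harmless, as the next step applies to both $t\to+\infty$ and $t\to-\infty$.

\medskip\noindent\textbf{Large $|t|$.}
For small $\varepsilon$ the vector $(1,-1)^T$ is not an eigenvector of $X_0$.
Since $\kappa^{-2}$ is not real, the direction of $\chi$ tends to that of an eigenvector as $t\to\pm\infty$.
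The convergence is uniform in $x$, and the $x$-derivative of the direction tends uniformly to zero.
As $e^{-i\Phi}B$ is a smooth function of this direction, $v-a_\pm e^{i\Phi}\to0$ in $C^1(\R)$.
Here $a_\pm e^{i\Phi}$ is the transform of $v_0$ obtained from the eigenvector.

For that transform, $e^{-i\Phi\sigma_3/2}Ge^{i\Phi\sigma_3/2}$ is constant, and it conjugates $X_0(\lambda)$ to the
corresponding matrix for $a_\pm$. Comparing determinants gives $|a_\pm|=a_0$.
Hence, at a fixed time with $|t|$ sufficiently large and with $\beta_1=x+{\rm const}$,
\[
v=-e^{-i\beta_1}+O(\varepsilon^2)=U_1+O(\varepsilon^2),\qquad v_x=ie^{-i\beta_1}+O(\varepsilon^2)=Q_1+O(\varepsilon^2).
\]
By \eqref{UQ}, the later steps do not change the moduli of these two errors. In particular,
\[
\partial_x\beta_j=z_j+2k_j\im(Q_{j-1}e^{-i\beta_j})+O(\varepsilon^2),\qquad j=1,\dots,n .
\]
Without the error terms, this system is $\theta_x=z$ in the coordinates $\theta$.
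Since $\theta\mapsto\beta$ is a diffeomorphism of a compact torus, \eqref{sharp-1} follows.

\medskip\noindent\textbf{The time $t=0$.}
The matrix $G(\kappa)$ has rank one and kernel $\Psi$. Its off-diagonal entries and \eqref{B} show that
\[
G(\kappa)\Psi'=\frac{2i}{\bar\kappa}\det(\Psi',\Psi)\,\Xi\quad\text{for all }\Psi'\in\mathbb C^2,\qquad
\Xi=\varepsilon\bigl(\bar\Psi_2/\Gamma,\ \bar\Psi_1/\bar\Gamma\bigr)^T .
\]
Taking for $\Psi'$ a second solution, we see that $\Xi$ solves the spectral problem for $v_x$ at $\lambda=\kappa$.
Its length $\varepsilon|\chi|/|\Gamma|$ has period $\ell$.

As $\varepsilon\to0$, $\chi(x,0)\to(1+2ix,-1+2ix)^T$ locally uniformly. Moreover,
\[
\varepsilon^{-1}\partial_x(|\chi_1|^2-|\chi_2|^2)=-|\chi|^2+4a_0\varepsilon^{-1}(\im\kappa)\re(\chi_1\bar\chi_2)\longrightarrow-4 .
\]
Therefore $\Gamma/\varepsilon\to-4x+i(1+4x^2)$, and
\begin{equation}\label{Xi}
|\Xi(x,0)|\longrightarrow\frac{\sqrt{2(1+4x^2)}}{|1+4x^2+4ix|}\qquad\text{locally uniformly.}
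\end{equation}
This limit is positive and tends to zero as $|x|\to\infty$.
The vector $\hat\Xi=E(\kappa;k_n,\beta_n)\cdots E(\kappa;k_2,\beta_2)\,\Xi$ solves the spectral problem for
$q^\varepsilon=u^\varepsilon_x(\cdot,0)$. Since $k_j>1$ for $j\ge2$, we have $c|\Xi|\le|\hat\Xi|\le C|\Xi|$ for all small $\varepsilon$.

We claim that there are $R,c>0$ such that
\begin{equation}\label{defect}
\int_{x_0-R}^{x_0+R}\bigl(|q^\varepsilon-Q(\theta)|^2+|\theta_x-z|^2\bigr)dx\ge c
\end{equation}
for all small $\varepsilon$, all $x_0\in\ell\Z$ and all paths $\theta$.
If not, there are sequences $\varepsilon\to0$, $R\to\infty$, $x_0$ and $\theta$ along which the integral tends to zero.
Along a subsequence, $q^\varepsilon(x_0+x)\to Q(\theta^0+zx)$ in $L^2_{\rm loc}$ for some $\theta^0$,
and $\hat\Xi(x_0)$ converges to a nonzero vector.
By continuous dependence, $\hat\Xi(x_0+x)$ converges to a nonzero solution of the spectral problem for
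$Q(\theta^0+zx)$ at $\lambda=k_1$. By \eqref{Xi}, this solution tends to zero at infinity.

The same problem has the solution \eqref{bdd} with $j=1$, whose length is bounded above and below by positive constants.
The Wronskian of the two solutions is constant and tends to zero, so they are proportional.
This contradiction proves \eqref{defect}.

For $\ell>2R$ the intervals in \eqref{defect} are disjoint. Summing over them gives
$d(q^\varepsilon)^2\ge c/\ell=c\varepsilon/(2\pi)$, which completes the proof. \qed

\end{document}
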